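\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{exmp}[teo]{Example}
\newtheorem{rem}[teo]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ident}{\mathbf 1}
\newcommand{\dd}{\operatorname{dist}}

\begin{document}

\title[BRWs and multi-type CPs on inhomogeneous graphs]{Branching random walks and multi-type contact processes on inhomogeneous graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-type contact process is a branching random walk in which each site holds at most $k$ individuals. We study the limit of its critical parameters as $k\to\infty$, on graphs of bounded degree with no homogeneity assumption. For symmetric rates we prove that, on any graph where the branching random walk has a phase of global but not local survival, the weak critical parameters converge to that of the branching random walk. On any graph of uniformly subexponential growth, the weak and the strong parameters have a common limit, and we identify it: it is the value at which the supercritical balls acquire positive density in greedy lattice animals. This gives a necessary and sufficient condition for the branching random walk to predict the right threshold. As an application, both critical parameters converge to those of the branching random walk on every unimodular random graph of bounded degree.
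\end{abstract}

\subjclass[2020]{Primary 60K35; secondary 60J80, 60K37}
\keywords{Branching random walk, contact process, critical parameters, greedy lattice animals, unimodular random graph}
\maketitle

\section{Introduction}\label{sec:intro}

In a branching random walk, individuals live on the vertices of a graph, and they breed and die independently of each other. Independence makes the survival thresholds computable, but it allows any number of individuals to share a site. If each site can host only $k$ of them, one obtains the $k$-type contact process, whose thresholds are in general unknown. One would like to know when the first model predicts the fate of the second for large $k$, and what the right prediction is otherwise. The question is most delicate in an irregular habitat, where a few favorable regions can keep a branching random walk alive forever, but a bounded population only for a finite time.

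We begin with the definitions. Let $X$ be an infinite connected nonoriented graph, possibly with loops, and fix a vertex $o$. Let $\mu\colon X\times X\to[0,\infty)$ be positive exactly on the pairs of neighbors $x\sim y$. Throughout the paper we assume that, for some positive constants $\kappa,\bar\mu,K$,
\begin{equation}\label{eq:standing}
\kappa\le\mu(x,y)\le\bar\mu\quad\text{if }x\sim y,\qquad \sum_y\mu(x,y)\le K\quad\text{for all }x.
\end{equation}
The degrees are then bounded by $\Delta:=K/\kappa$. We call $\mu$ \emph{symmetric} if $\mu(x,y)=\mu(y,x)$ for all $x,y$.

In the $\lambda$-\emph{branching random walk} ($\lambda$-BRW), each particle dies at rate $1$, and a particle at $x$ places a child at $y$ at rate $\lambda\mu(x,y)$. In the $k$-\emph{type contact process}, births onto \emph{full} sites, that is, sites with $k$ particles, are suppressed. The case $k=1$ is the ordinary contact process. Starting from one particle, a process survives \emph{globally} if with positive probability it is never empty. It survives \emph{locally} if with positive probability $o$ is occupied at arbitrarily large times. The infima of the values of $\lambda$ for which this happens are the weak and the strong critical parameters. We denote them by $\lambda_w\le\lambda_s$ for the BRW, and by $\lambda_w^k\le\lambda_s^k$ for the $k$-type process. The latter are nonincreasing in $k$, and are bounded from below by $\lambda_w$ and $\lambda_s$, respectively.

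Bertacchi and Zucca \cite{BZ3} proved that $\lambda_s^k\to\lambda_s$ if $\mu$ is quasi-transitive, and that $\lambda_w^k\to\lambda_w$ if $\mu$ is translation invariant on $\Z^d$. Discrete-time processes were treated by Zucca \cite{Z} and, on Cayley graphs, by M\"uller \cite{Mu}. In \cite{BZ}, which is our starting point, Bertacchi and Zucca obtained the convergence of $\lambda_s^k$ on the infinite cluster of supercritical Bernoulli percolation on $\Z^d$. They deduced that of $\lambda_w^k$ when the two parameters of the BRW on $\Z^d$ coincide. These proofs are comparisons with percolation, and they use the homogeneity of the graph, at least on large scales.

Our first result needs no homogeneity. It states that a phase of global but not local survival always persists under a large enough bound on the local population.

\begin{teo}\label{thm:weak}
Let $\mu$ be symmetric, and let $\lambda_w<\lambda<\lambda_s$. If $k\ge1$ satisfies
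\begin{equation}\label{eq:kcond}
k\Big(\frac{\lambda}{\lambda_w}-1\Big)\Big(1-\frac{\lambda}{\lambda_s}\Big)>16\lambda^3K^2\bar\mu,
\end{equation}
then the $k$-type contact process survives globally but not locally. In particular, if $\lambda_w<\lambda_s$, then $\lambda_w^k=\lambda_w+O(1/k)$.
\end{teo}

Local survival behaves differently, since the BRW may owe it to a single ball. Let $B(x,r)$ be the ball of center $x$ and radius $r$, and let $\rho(B(x,r))$ be the Perron eigenvalue of $\mu$ restricted to it. The centers of the supercritical balls form the set
\[
T(\lambda,r):=\{x\in X:\lambda\rho(B(x,r))>1\}.
\]
We measure a set $T\subseteq X$ by means of greedy lattice animals \cite{CGGK}:
\[
N_T(n):=\max\{|A\cap T|: A\ni o\text{ connected},\ |A|\le n\},\qquad
\alpha(T):=\liminf_{n\to\infty}\frac{N_T(n)}n .
\]
The number $\alpha(T)$ does not depend on $o$. We say that $X$ has \emph{uniformly subexponential growth} if $\sup_x|B(x,n)|^{1/n}\to1$; every connected subgraph of $\Z^d$ is an example. Our second result shows that, on these graphs, the capacity needed for survival is governed by $1/\alpha$.

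\begin{teo}\label{thm:capacity}
Fix $\lambda>0$.
\begin{enumerate}
\item For all $\lambda'<\lambda$ and $r\ge1$ there is $C=C(\lambda,\lambda',r,\kappa,K)$ such that the $k$-type contact process survives locally whenever $k\,\alpha(T(\lambda',r))\ge C$.
\item Let $\mu$ be symmetric and let $X$ have uniformly subexponential growth. For all $\lambda'>\lambda$ there are $r\ge1$ and $c>0$ such that the $k$-type contact process dies out whenever $k\,\alpha(T(\lambda',r))\le c$.
\end{enumerate}
\end{teo}

This identifies the limit of the critical parameters. Define
\[
\lambda_a:=\inf\{\lambda>0:\alpha(T(\lambda,r))>0\text{ for some }r\}.
\]

\begin{teo}\label{thm:limit}
We always have $\lambda_s\le\lim_k\lambda_s^k\le\lambda_a$. If $\mu$ is symmetric and $X$ has uniformly subexponential growth, then
\[
\lim_{k\to\infty}\lambda_w^k=\lim_{k\to\infty}\lambda_s^k=\lambda_a .
\]
\end{teo}

In the latter case $\lambda_w=\lambda_s$ by \cite[Theorem 2.2]{BZ}. Hence the critical parameters converge to those of the BRW if and only if, for every $\lambda>\lambda_s$, some set $T(\lambda,r)$ has $\alpha>0$. This condition may fail (Example~\ref{ex:loops}). It holds, however, as soon as the graph is homogeneous in a statistical sense (Definition~\ref{def:unim}).

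\begin{teo}\label{thm:unim}
Let $(X,\mu,o)$ be a unimodular random network which satisfies \eqref{eq:standing} with deterministic constants. Then $\lambda_s^k\to\lambda_s$ almost surely. If $\mu$ is symmetric, then also $\lambda_w^k\to\lambda_w$ almost surely.
\end{teo}

The theorem applies to the infinite clusters of any invariant percolation on any Cayley graph, amenable or not, and it requires no independence or mixing. For Bernoulli percolation on $\Z^d$, the capacity obtained in \cite{BZ} depends on the percolation parameter through a renormalization scale. This dependence can be removed.

\begin{cor}\label{cor:unif}
Let $\mu$ be translation invariant on $\Z^d$, $d\ge2$, and let $\lambda>\lambda_s(\Z^d,\mu)$. There is $k$ such that, for every $p>p_c$, the $k$-type contact process survives locally on almost every realization of the infinite cluster $\mathcal C_\infty$ of bond percolation with parameter $p$.
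\end{cor}

Theorems \ref{thm:weak} and \ref{thm:capacity} are proved by three generator inequalities, each of which has precedents. The first uses a linear functional with a pair penalty, in the spirit of second moment bounds such as Griffeath's \cite{Gr}; we maximize it over subconfigurations. The second is a subduality, in the sense of Athreya and Swart \cite{AS}, with a long-range contact process on $T(\lambda',r)$. We then apply a theorem of Liggett \cite{Li} to that process. The third uses a sum over trees. Its weights are those of a process in which no vertex recovers before its descendants; see \cite{Pu,BNNS} for related devices on trees. The idea that favorable regions pool their lifetimes also underlies the cumulative merging of M\'enard and Singh \cite{MS}.

Some cases remain open. Without the growth assumption we prove only the inequalities of Theorem~\ref{thm:limit}, and our convergence results for $\lambda_w^k$ require symmetry. We also do not address the behavior at the critical point for fixed $k$.

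\section{Basic definitions and preliminaries}\label{sec:prelim}

We write $(Mf)(x)=\sum_y\mu(x,y)f(y)$ and $\langle\eta,f\rangle=\sum_x\eta(x)f(x)$. We use the following known facts on the BRW; see \cite{BZ2} and \cite[Section 2]{BZ}. First, $\lambda_w\ge1/K$. Second, $\rho(B(o,r))\uparrow1/\lambda_s$ as $r\to\infty$; for symmetric $\mu$ this limit is the norm of $M$ on $\ell^2(X)$. Third, the probability $v(x)$ that the $\lambda$-BRW started from $\delta_x$ is never empty satisfies
\begin{equation}\label{eq:v}
v=(1-v)\,\lambda Mv,
\end{equation}
and $v>0$ everywhere if $\lambda>\lambda_w$.

The $k$-type contact process $\{\eta_t\}$ is a nonexplosive Markov chain on the finite configurations $\eta\le k$, with generator
\begin{align*}
L_kF(\eta)={}&\sum_x\eta(x)\big[F(\eta-\delta_x)-F(\eta)\big]\\
&+\lambda\sum_{x,y}\eta(x)\mu(x,y)\ident_{\{\eta(y)<k\}}\big[F(\eta+\delta_y)-F(\eta)\big].
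\end{align*}
All nonzero configurations communicate, so survival does not depend on the initial one. By the usual coupling, the process is increasing in $\lambda$ and $k$, and it is dominated by the BRW. If $F$ is bounded and $L_kF\le0$ on a set of configurations, then $F(\eta_t)$, stopped on leaving that set, is a supermartingale.

We also need ordinary contact processes with recovery rate $\delta$ and symmetric infection rates $\beta(i,j)$. We use their graphical construction, additivity and self-duality without comment; see \cite{Lbook}. The following is Liggett's criterion for periodic environments, specialized to symmetric infection rates and a constant recovery rate.

\begin{teo}[Liggett \cite{Li}]\label{thm:liggett}
Consider the nearest-neighbor contact process on $\Z$ with recovery rate $\delta$, and with infection rate $\beta_j>0$ in each direction across the edge $\{j,j+1\}$. Suppose that $\beta_{j+m}=\beta_j$ for all $j$. Then the process survives if
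\[
\prod_{j=1}^m\frac{\delta(2\beta_j+\delta)}{\beta_j^2}<1 .
\]
\end{teo}

We turn this into a lower bound for the lifetime on a finite path. The bound involves only the product of the rates, so that very weak edges are allowed.

\begin{lem}\label{lem:life}
Let $\tau$ be the extinction time of the contact process on a path with $m\ge2$ vertices, started fully infected, with recovery rate $\delta\le1$ and edge rates $\beta_1,\dots,\beta_{m-1}\le1$. If $Q:=(3\delta)^{-m/2}\prod_{j<m}\beta_j>1$, then $\Prob(\tau\le t)\le2t/Q$ for all $t>0$.
\end{lem}

\begin{proof}
Take $\varepsilon\in(1/Q,1]$, and join copies of the path periodically by edges of rate $\beta_m=\varepsilon$. The product in Theorem~\ref{thm:liggett} is at most $(\varepsilon Q)^{-2}<1$, so the periodic process survives. On the other hand, we may dominate it by letting each infection across a new edge start an independent, fully infected copy of the path. The copies form a branching process with mean offspring at most $2\varepsilon\E\tau$. Therefore $2\varepsilon\E\tau\ge1$, and $\E\tau\ge Q/2$. Finally, monotonicity gives $\Prob(\tau>jt)\le\Prob(\tau>t)^j$, whence $\E\tau\le t/\Prob(\tau\le t)$.
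\end{proof}

\begin{defn}\label{def:unim}
A random rooted network $(X,\mu,o)$ is \emph{unimodular} if
\[
\E\sum_xf(X,\mu,o,x)=\E\sum_xf(X,\mu,x,o)
\]
for every measurable $f\ge0$ which is invariant under isomorphisms of doubly rooted networks.
\end{defn}

This identity is called the mass transport principle. It is preserved when i.i.d.\ labels are added to the edges. It holds for the cluster of the identity in an invariant percolation on a Cayley graph, conditioned to be infinite. See \cite{AL} for these facts.

\section{Proofs and applications}\label{sec:proofs}

We prove six lemmas first, and then the theorems. The first lemma constructs a kernel $h(x,y)$ which measures how much the descendants of two particles at $x$ and $y$ will overlap. Functions are identified with diagonal matrices where needed.

\begin{lem}\label{lem:kernel}
Let $\mu$ be symmetric and $\lambda_w<\lambda_0<\lambda<\lambda_s$. Put $\gamma=\lambda/\lambda_0-1$ and $g=1-\lambda/\lambda_s$. Let $v$ be the survival probability of the $\lambda_0$-BRW, and set $D=1+\lambda Mv$ and $H=\lambda M-D$. Then $Hv=\gamma v$, and there is a symmetric matrix $h\ge0$ such that:
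\begin{enumerate}
\item $Hh+hH\le\gamma h$ entrywise;
\item $v(x)/(4\lambda K)\le h(x,x)\le v(x)/g$;
\item $(Mh)(x,x)\le2\lambda K\bar\mu\,v(x)/g$;
\item $v(y)\le4\Delta v(x)$ and $h(y,z)\le4\Delta h(x,z)$ whenever $x\sim y$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:v} at $\lambda_0$, we have $Hv=(1-v)\lambda Mv-v=\gamma v$. Since $\lambda_0K\ge1$, we have $\gamma\le\lambda K-1$, and hence
\begin{equation}\label{eq:4K}
\gamma+D(x)+D(z)\le4\lambda K\qquad\text{for all }x,z.
\end{equation}
The symmetric matrix $H$ is bounded on $\ell^2$ and on $\ell^\infty$, and $H\le-g$ as a quadratic form. So $m_t:=e^{tH}$ has nonnegative entries, has $\ell^2$-norm at most $e^{-gt}$, and satisfies $m_tv=e^{\gamma t}v$. Define
\[
h(x,y):=\int_0^\infty e^{-\gamma t}\sum_zm_t(x,z)v(z)m_t(z,y)\,dt .
\]
Integration by parts gives $Hh+hH=\gamma h-\operatorname{diag}(v)$, which proves (1). The upper bound in (2) follows from $m_t(z,x)\le e^{-gt}$. The lower bound follows from $m_t(x,x)\ge e^{-tD(x)}$ and \eqref{eq:4K}.

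For (3), we use $m_t=e^{-tD}+\lambda\int_0^tm_sMe^{-(t-s)D}\,ds$. Since $\|M\delta_x\|_2^2\le K\bar\mu$ and $D\ge1$, we get, for all $x$ and $z$,
\[
(Mm_t)(x,z)\le a(t):=\bar\mu e^{-t}+\lambda K\bar\mu\int_0^te^{-gs}e^{-(t-s)}\,ds .
\]
Thus $(Mh)(x,x)\le v(x)\int_0^\infty a(t)\,dt=v(x)\bar\mu(1+\lambda K/g)$, which implies (3).

Finally, $\lambda\kappa v(y)\le\lambda Mv(x)=(\gamma+D(x))v(x)$. Likewise, (1) gives $\lambda\kappa h(y,z)\le(\gamma+D(x)+D(z))h(x,z)$. Now (4) follows from \eqref{eq:4K}.
\end{proof}

In the next three lemmas $\mu$ need not be symmetric. We fix $\lambda'<\lambda$ and $r\ge1$, and we write $T=T(\lambda',r)$ and $\lambda=(1+2\gamma)\lambda'$. Constants depend only on $\lambda,\lambda',r,\kappa,K$. Choose $q>0$ with $\Delta q\le1/2$ and $\lambda\kappa/(2q)\ge1+2\gamma$, and put $\psi_i(x)=q^{\dd(i,x)}$. Note that $\sum_{x\ne i}\psi_i(x)\le1$. For $f\ge0$, the rate at which births increase $\langle\eta,f\rangle$ is
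\[
b(\eta,f):=\lambda\sum_{x,y}\eta(x)\mu(x,y)\ident_{\{\eta(y)<k\}}f(y).
\]
We attach to each supercritical ball a weighted population size which grows in mean until a site of that ball is full. The weight is positive everywhere, so it also records particles that are on their way to the ball.

\begin{lem}\label{lem:weights}
If $i$ is not full, then
\begin{equation}\label{eq:tail}
b(\eta,\psi_i)\ge(1+2\gamma)\big(\langle\eta,\psi_i\rangle-\eta(i)\big).
\end{equation}
Moreover, there are a constant $a>0$ and functions $w_i$, $i\in T$, with $a\psi_i\le w_i\le2q^{-r}\psi_i$, such that $b(\eta,w_i)\ge(1+\gamma)\langle\eta,w_i\rangle$ whenever no site of $B(i,r)$ is full.
\end{lem}

\begin{proof}
Give each $x\ne i$ a parent, namely a neighbor closer to $i$. Call $x$ \emph{blocked} if its parent is full, and \emph{free} otherwise. Counting only births from free sites onto their parents, we get
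\[
b(\eta,\psi_i)\ge\frac{\lambda\kappa}q\sum_{x\text{ free}}\eta(x)\psi_i(x).
\]
Since $i$ is not full, each blocked site is a strict descendant of a site $y$ which is both full and free. The strict descendants of such a $y$ contribute at most $k\psi_i(y)\sum_{j\ge1}(\Delta q)^j\le\eta(y)\psi_i(y)$ to $\langle\eta,\psi_i\rangle$. So the free sites carry at least half of $\langle\eta,\psi_i\rangle-\eta(i)$, and \eqref{eq:tail} follows.

For $i\in T$, let $\varphi_i$ be the right Perron vector of $B(i,r)$, with maximum $1$ and extended by zero. Then $\lambda M\varphi_i\ge(1+2\gamma)\varphi_i$. The eigenvalue equation along a geodesic gives $\varphi_i(i)\ge\Delta^{-r}$. Put $w_i=\varphi_i+a\psi_i$ with $a\le1$. If no site of $B(i,r)$ is full, then
\[
b(\eta,w_i)\ge(1+2\gamma)\big(\langle\eta,w_i\rangle-a\eta(i)\big)\ge(1+2\gamma)(1-a\Delta^r)\langle\eta,w_i\rangle .
\]
It suffices to take $a$ small.
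\end{proof}

We can now compare the $k$-type process with an ordinary contact process on $T$ whose recovery rate is exponentially small in $k$. Put $W_i=\langle\eta,w_i\rangle$ and $f_i=e^{-\theta W_i}$. For finite $R\subseteq T$, put $f_R=\prod_{i\in R}f_i$.

\begin{lem}\label{lem:subdual}
There are constants $\theta,\beta_0\in(0,1]$ and $c_0,C_0>0$ with the following property. Let $\beta(i,j)=\beta_0q^{2\dd(i,j)}$ and $\delta=C_0e^{-c_0k}$. Then, for all $k$ and all finite $R\subseteq T$,
\begin{equation}\label{eq:subdual}
L_kf_R\le\delta\sum_{i\in R}(f_{R\setminus\{i\}}-f_R)+\sum_{i\in R}\ \sum_{j\in T\setminus R}\beta(i,j)(f_{R\cup\{j\}}-f_R).
\end{equation}
\end{lem}

\begin{proof}
We have $\theta\sum_{i\in T}w_i\le s:=4\theta q^{-r}$. Choose $\theta$ so small that $s\le1$ and $(1-s)(1+\gamma)-(1+s)\ge\gamma/2$. For $0\le u\le s$ we have $e^u-1\le(1+s)u$ and $1-e^{-u}\ge(1-s)u$. Therefore
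\[
L_kf_R\le f_R\sum_{i\in R}\theta\big[(1+s)W_i-(1-s)b(\eta,w_i)\big].
\]
If no site of $B(i,r)$ is full, the $i$th summand is at most $-\gamma\theta W_i/2$. Otherwise it is at most $2\theta W_i$, and $W_i\ge aq^rk$. In this second case $(2+\gamma/2)\theta W_i\le\delta(e^{\theta W_i}-1)$, for suitable $c_0$ and $C_0$. In both cases the summand is at most
\[
\delta(f_i^{-1}-1)-\gamma\theta W_i/2 .
\]
Multiplied by $f_R$, the first term gives the first sum in \eqref{eq:subdual}.

By the bounds on the weights, $1-f_j\le\theta W_j\le2a^{-1}q^{-r-\dd(i,j)}\theta W_i$. With $\beta_0=\min\{1,\gamma aq^r/4\}$ we obtain $\sum_{j\ne i}\beta(i,j)(1-f_j)\le\gamma\theta W_i/2$. Since $f_{R\cup\{j\}}-f_R=-(1-f_j)f_R$ for $j\notin R$, this gives the second sum.
\end{proof}

The contact process on $T$ lives for a long time on each greedy animal. The following lemma shows that this time suffices to infect the next animal, which is twice as large.

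\begin{lem}\label{lem:effective}
There is a constant $C_1$ such that the following holds if $\alpha(T)\log(1/(3\delta))\ge C_1$. Let $i_0\in T$, and let $\{\xi_t\}$ be the contact process on $T$ with rates $\beta(i,j)$ and $\delta$, started from $\{i_0\}$. Then $\int_0^\infty\ident_{\{i_0\in\xi_t\}}\,dt=\infty$ with positive probability.
\end{lem}

\begin{proof}
Choose $L\ge1$ with $\beta(i,j)/2\ge e^{-L\dd(i,j)}$ for $i\ne j$, and let $C_1=32L$. Split the arrows of the graphical construction into two independent families, each with rates $\beta/2$.

Let $N=2^n$ be large. Pick a connected set $A_n\ni o$ with at most $N$ vertices, such that $S_n=A_n\cap T$ has at least $\alpha(T)N/2$ elements. Order $S_n$ along a depth-first tour of a spanning tree of $A_n$. The distances between consecutive elements add up to at most $2N$. We apply Lemma~\ref{lem:life} to this path and to the first family of arrows, with
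\[
Q\ge(3\delta)^{-\alpha(T)N/4}e^{-2LN}\ge e^{6LN}.
\]
Put $t_n=e^{4LN}$. With probability at least $1-2e^{-2LN}$, there is an infection path $\pi_n\colon[0,t_n]\to S_n$ which uses only the first family.

Condition on the recovery marks and on the first family, and choose such paths. Any two distinct points of $S_n$ and $S_{n+1}\cup\{i_0\}$ are at distance at most $3N$. So arrows of the second family join them at rate at least $e^{-3LN}$. Hence, with conditional probability at least $1-2\exp(-e^{LN}/2)$, the path $\pi_n$ infects both $\pi_{n+1}$ and $i_0$ during $[t_n/2,t_n]$, either by an arrow or by meeting them.

By the Borel--Cantelli lemma, almost surely all this happens for every large $n$. Since $t_{n-1}\le t_n/2$, some site infects $i_0$ at arbitrarily large times when started at time $0$. There are countably many sites, and $i_0$ infects each of them with positive probability. So, with positive probability, $i_0\in\xi_t$ at arbitrarily large times. Each infection of $i_0$ lasts an independent exponential time, and the claim follows.
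\end{proof}

We turn to extinction. Away from the supercritical balls the process decays exponentially with the distance, while each such ball can help by a factor of at most $e^{Ck}$. The point of the next lemma is that this factor is counted once per ball, however many times the ball is visited.

For a vertex $z$ with $\dd(o,z)=n$, let $\mathcal T_z$ be the set of trees whose vertex set contains $z$ and is contained in $\{z\}\cup(T\cap B(o,n))$. The edges of these trees are arbitrary pairs of vertices. For $\tau\in\mathcal T_z$, let $m(\tau)$ be the number of its edges, and let $\ell(\tau)$ be the sum of the distances between their endpoints.

\begin{lem}\label{lem:trees}
Let $\mu$ be symmetric, let $X$ have uniformly subexponential growth, and let $\lambda<\lambda'$. There are $r\ge1$ and $\gamma,C>0$ such that, with $T=T(\lambda',r)$, the following holds for all $k,n\ge1$. The probability that the $k$-type process started from $\delta_o$ reaches distance $n$ from $o$ is at most
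\begin{equation}\label{eq:treesum}
C\sum_{z:\,\dd(o,z)=n}\ \sum_{\tau\in\mathcal T_z}\ \sum_{y\in\tau}e^{Ckm(\tau)-\gamma(\ell(\tau)+\dd(o,y))}.
\end{equation}
\end{lem}

\begin{proof}
Take $\lambda_1\in(\lambda,\lambda')$, put $e^{-\gamma}=\lambda/\lambda_1$, and choose $r$ with $\sup_x|B(x,r)|^{1/2}\le(\lambda'/\lambda_1)^r$. Let $Y=X\setminus T$. For $x\in Y$, symmetry gives
\[
(M^r\ident)(x)\le\rho(B(x,r))^r|B(x,r)|^{1/2}\le\lambda_1^{-r}.
\]
So the row sums of $(\lambda\ident_YM)^j$ are $O(e^{-\gamma j})$. Let $G=\sum_{j\ge0}(\lambda\ident_YM)^j$. Using the growth assumption for the last bound, we find $C_2$ such that
\[
\max\{G(x,y),\lambda(MG)(x,y)\}\le C_2e^{-\gamma\dd(x,y)},\qquad\sum_xG(x,y)\le C_2 .
\]
Moreover $G(y,y)\ge1$, and $\lambda(MG)(x,y)\le G(x,y)$ for $x\in Y$.

Define $s\in(0,1)$ by $s/(1-s)=\lambda K+1$. For a finite set $A$, put
\[
v_A=\min\Big\{s,\sum_{y\in A}G(\cdot,y)\Big\},\qquad P_A(\eta)=\prod_x(1-v_A(x))^{\eta(x)} .
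\]
Births increase $1-P_A$, so we get an upper bound by allowing all of them:
\[
L_k(1-P_A)(\eta)\le P_A(\eta)\sum_x\eta(x)J_A(x),\qquad J_A:=\lambda Mv_A-\frac{v_A}{1-v_A}.
\]
Where $v_A=s$, and in particular on $A$, we have $J_A\le-1$. At the remaining points of $Y$ we have $J_A\le0$. Everywhere, $J_A(x)\le C_2\sum_{y\in A}e^{-\gamma\dd(x,y)}$. Furthermore $0\le v_{A\cup\{x\}}-v_A\le G(\cdot,x)$ and $\eta\le k$, so that
\begin{equation}\label{eq:addone}
P_{A\cup\{x\}}(\eta)\ge e^{-C_2k/(1-s)}P_A(\eta).
\end{equation}

Let $\Theta=C_2e^{C_2k/(1-s)}$ and $\omega(\tau)=\Theta^{m(\tau)}e^{-\gamma\ell(\tau)}$. Writing $P_\tau$ for $P_A$, where $A$ is the vertex set of $\tau$, we define
\[
\Phi_z=\sum_{\tau\in\mathcal T_z}\omega(\tau)(1-P_\tau).
\]
If $\eta$ is supported in $B(o,n)$, then
\[
L_k\Phi_z(\eta)\le\sum_{\tau\in\mathcal T_z}\omega(\tau)P_\tau(\eta)\Big[-\sum_{x\in\tau}\eta(x)+C_2\sum_{x\in T\setminus\tau}\ \sum_{y\in\tau}\eta(x)e^{-\gamma\dd(x,y)}\Big].
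\]
Consider a nonzero positive term, indexed by $(\tau,x,y)$. Let $\tau'\in\mathcal T_z$ be obtained from $\tau$ by attaching the leaf $x$ to $y$. By \eqref{eq:addone}, the term is at most $\omega(\tau')P_{\tau'}(\eta)\eta(x)$. This is the absolute value of the negative term indexed by $(\tau',x)$. Since $(\tau,x,y)\mapsto(\tau',x)$ is injective, $L_k\Phi_z(\eta)\le0$.

Thus $\sum_z\Phi_z(\eta_t)$ is a nonnegative supermartingale until distance $n$ is reached. At that time it is at least $s$, because of the one-vertex trees. Its initial value is $\sum_z\sum_\tau\omega(\tau)v_\tau(o)$. Optional stopping gives \eqref{eq:treesum}.
\end{proof}

The last lemma states that, in a unimodular network, density at the root yields density in greedy animals. The animals are traced by walking around a spanning forest.

\begin{lem}\label{lem:unim}
Let $(X,\mu,o)$ be as in Theorem~\ref{thm:unim}, and let $T=T(\lambda,r)$. For all $a\ge0$,
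\[
\Prob\big(o\in T,\ \alpha(T)\le a\big)\le\Delta^2a .
\]
\end{lem}

\begin{proof}
Give the edges i.i.d.\ uniform labels. Let $F$ be the free minimal spanning forest, obtained by deleting the loops and every edge whose label is the largest on some cycle. The smallest edge leaving a finite set belongs to $F$, so all the components of $F$ are infinite.

Order the $F$-edges at each vertex cyclically by their labels. Map each oriented edge $(x,y)$ of $F$ to $(y,z)$, where $\{y,z\}$ follows $\{y,x\}$ at $y$. This is a bijection $\sigma$, and its orbits are infinite. Indeed, a finite orbit would be a closed walk in a tree, so it would contain the reversal of each of its edges. It would then contain all the edges at each vertex it visits, and thus cover an infinite component.

Let $\nu$ be the measure on labelled networks with a distinguished oriented edge, obtained by summing over the $F$-edges with tail $o$ and taking expectations. Its total mass is at most $\Delta$. By the mass transport principle, with mass sent from the tail of $e$ to the tail of $\sigma e$, the measure $\nu$ is $\sigma$-invariant.

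By Birkhoff's theorem, the frequency $\bar f$ of edges with tail in $T$ along the orbit exists $\nu$-a.e. The first $n$ tails form a connected set containing $o$, and each vertex is a tail at most $\Delta$ times. Hence $\bar f\le\Delta\alpha(T)$. The event $\{\alpha(T)\le a\}$ is $\sigma$-invariant, so
\[
\Prob(o\in T,\ \alpha(T)\le a)\le\nu(o\in T,\ \alpha(T)\le a)=\int_{\{\alpha(T)\le a\}}\bar f\,d\nu\le\Delta^2a .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
There is no local survival, since the process is dominated by the BRW and $\lambda<\lambda_s$. By \eqref{eq:kcond}, we can choose $\lambda_0\in(\lambda_w,\lambda)$ such that, in the notation of Lemma~\ref{lem:kernel},
\[
c_1:=\frac\gamma2-\frac{8\lambda^3K^2\bar\mu}{kg}>0 .
\]
Put $\varepsilon=4\lambda K/k$. For a configuration $\zeta$ with particles at $x_1,\dots,x_n$, and for a configuration $\eta$, define
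\[
U(\zeta)=\sum_iv(x_i)-\varepsilon\sum_{i<j}h(x_i,x_j),\qquad V(\eta)=\max_{\zeta\le\eta}U(\zeta).
\]
We show that $F=e^{-\theta V}$ satisfies $L_kF\le0$ for some $\theta>0$. This suffices: $F$ equals $1$ at the empty configuration, so the extinction probability from $\delta_o$ is at most $F(\delta_o)=e^{-\theta v(o)}<1$.

Fix $\eta$ and a maximizer $\zeta\le\eta$, and put $S=\langle\zeta,v\rangle$. Write $\nabla^-_x=U(\zeta-\delta_x)-U(\zeta)$ and $\nabla^+_y=U(\zeta+\delta_y)-U(\zeta)$. By maximality $\nabla_{x_j}^-\le0$, that is,
\begin{equation}\label{eq:max}
\varepsilon\sum_{i\ne j}h(x_i,x_j)\le v(x_j)\qquad\text{for all }j.
\end{equation}
Summing over $j$, we get $U(\zeta)\ge S/2$.

We claim that the constraint on full sites can be ignored, in the sense that
\begin{equation}\label{eq:free}
\frac{L_kF(\eta)}{F(\eta)}\le\sum_x\zeta(x)D(x)\big(e^{-\theta\nabla_x^-}-1\big)+\lambda\sum_{x,y}\zeta(x)\mu(x,y)\big(e^{-\theta\nabla_y^+}-1\big).
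\end{equation}
Consider first the deaths at $x$, for which the term on the right is nonnegative. If $\eta(x)>\zeta(x)$, a death at $x$ does not change $V$. If $\eta(x)=\zeta(x)$, it occurs at rate $\zeta(x)\le\zeta(x)D(x)$, and the increment of $V$ is at least $\nabla_x^-$.

Consider next the births at $y$. If $\eta(y)<k$, they occur at a rate no smaller than the one on the right, and the increment of $V$ is at least $\max\{0,\nabla_y^+\}$. If $\eta(y)=k$, they do not occur, and we must check that $\nabla_y^+\le0$. When $\zeta(y)<k$, this follows from maximality, since $\zeta+\delta_y\le\eta$. When $\zeta(y)=k$, Lemma~\ref{lem:kernel}(2) gives $\nabla_y^+\le v(y)-\varepsilon kh(y,y)\le0$. This proves \eqref{eq:free}.

With the rates on the right of \eqref{eq:free}, the drift of $U$ at $\zeta$ is
\[
\gamma S-\varepsilon\sum_{i<j}(Hh+hH)(x_i,x_j)-\varepsilon\lambda\sum_j(Mh)(x_j,x_j).
\]
By Lemma~\ref{lem:kernel}(1) and (3), this is at least
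\[
\gamma U(\zeta)-\frac{8\lambda^3K^2\bar\mu}{kg}\,S\ge c_1S .
\]

It remains to bound the jumps. Clearly $|\nabla^-_{x_j}|\le v(x_j)$. For $y\sim x_j$, Lemma~\ref{lem:kernel}(2), (4) and \eqref{eq:max} give
\[
|\nabla_y^+|\le v(y)+\varepsilon\sum_ih(y,x_i)\le C_3v(x_j),\qquad C_3:=4\Delta(2+\varepsilon/g).
\]
Recall that $v\le1$, and that $e^{-u}-1\le-u+u^2$ for $|u|\le1$. So, for $\theta\le1/C_3$, the right-hand side of \eqref{eq:free} is at most
\[
\big(-\theta c_1+\theta^2C_3^2(1+2\lambda K)\big)S .
\]
This is nonpositive for small $\theta$, uniformly in $\eta$.

Finally, if $\lambda_w<\lambda_s$, then \eqref{eq:kcond} holds at $\lambda=\lambda_w+C/k$ for a suitable $C$ and all large $k$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
(1) We use the notation of Lemmas \ref{lem:weights}--\ref{lem:effective}. Since $\alpha(T)\le1$ and $\delta=C_0e^{-c_0k}$, the hypothesis of Lemma~\ref{lem:effective} holds if $k\alpha(T)$ exceeds a suitable constant. Fix $i_0\in T$, and let $p_0>0$ be the probability given by that lemma.

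Start the $k$-type process from $\delta_{i_0}$. Fix $s>0$ and a finite set $S\subseteq T$ containing $i_0$. For $R\subseteq S$, put
\[
u(t,R)=\E\Big[f_R(\eta_t)\exp\Big(-\int_{s\wedge t}^t\big(1-f_{i_0}(\eta_{t'})\big)\,dt'\Big)\Big].
\]
Let $\mathcal G$ be the generator of the contact process $\xi^S$ obtained by restricting $\xi$ to $S$. Let $\mathcal G^+$ be the same generator with spontaneous infections added at $i_0$, at rate $1$. The terms with $j\notin S$ in \eqref{eq:subdual} are nonpositive, and $-(1-f_{i_0})f_R\le f_{R\cup\{i_0\}}-f_R$. Since $L_kf_R$ is bounded, Dynkin's formula gives $\partial_tu\le\mathcal Gu$ for $t<s$, and $\partial_tu\le\mathcal G^+u$ for $t>s$. These are generators on a finite state space, so
\[
u(t,\varnothing)\le\big(e^{(t-s)\mathcal G^+}e^{s\mathcal G}u(0,\cdot)\big)(\varnothing)\qquad\text{for }t>s.
\]
Now $u(0,R)\le1-c_2\ident_{\{i_0\in R\}}$, with $c_2=1-e^{-\theta a}$. Reversing time in the graphical construction, we obtain
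\[
u(t,\varnothing)\le1-c_2\Big(1-\E\exp\Big(-\int_s^t\ident_{\{i_0\in\xi^S_{t'}\}}\,dt'\Big)\Big).
\]
Let $S\uparrow T$, then $t\to\infty$, and then $s\to\infty$. It follows that $\int_0^\infty(1-f_{i_0}(\eta_t))\,dt=\infty$ with probability at least $c_2p_0$. On this event $\int_0^\infty Z_t\,dt=\infty$, where $Z_t=\langle\eta_t,\psi_{i_0}\rangle$.

We have $0\le Z_t\le2k$. By \eqref{eq:tail}, the drift of $Z_t$ is at least $2\gamma Z_t$ while $i_0$ is vacant. By optional stopping, the integral of $Z_t$, from any fixed time until $i_0$ is next occupied, has expectation at most $k/\gamma$. Hence $\int_0^\infty Z_t\,dt<\infty$ almost surely on the event that $i_0$ is eventually vacant. Therefore the process survives locally.

(2) Take $r,\gamma,C$ from Lemma~\ref{lem:trees}, and suppose that $\alpha(T)\le c/k$, with $c$ to be chosen. There are arbitrarily large $n$ such that $3N_T(2n+1)\le7cn/k$; fix one of them. Consider a term $(z,\tau,y)$ of \eqref{eq:treesum}, and put $m=m(\tau)$ and $\ell=\ell(\tau)+\dd(o,y)$. The triangle inequality gives $\ell\ge n$.

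Some walk in $X$ of length at most $2\ell$ visits all the vertices of $\tau$. Cut it into at most $3\ell/n$ pieces of length at most $n$. A piece which contains a vertex of $\tau$ can be joined to $o$ by a path of length at most $n$, so it contains at most $N_T(2n+1)$ points of $T$. All the vertices of $\tau$ other than $z$ lie in $T$, and therefore $m\le7c\ell/k$.

Let $\Gamma=\sup_x\sum_{x'}e^{-\gamma\dd(x,x')/2}$, which is finite by the growth assumption. Choose $c$ such that $7c(C+\log(8\Gamma))\le\gamma/4$. Then
\[
e^{Ckm-\gamma\ell}\le(8\Gamma)^{-m}e^{-\gamma\ell(\tau)/2}e^{-\gamma n/4}.
\]
There are at most $4^m$ rooted plane trees with $m$ edges. Hence the sum of $e^{-\gamma\ell(\tau)/2}$ over the trees $\tau\in\mathcal T_z$ with $m$ edges is at most $(4\Gamma)^m$. So \eqref{eq:treesum} is at most
\[
C\,|B(o,n)|\,e^{-\gamma n/4}\sum_{m\ge0}(m+1)2^{-m},
\]
which tends to $0$ along our values of $n$. The process is thus almost surely confined to some finite ball. Since such a ball carries finitely many configurations, the process dies out.
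\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
If $\lambda>\lambda_a$, then $\alpha(T(\lambda',r))>0$ for some $\lambda'<\lambda$ and some $r$. Theorem~\ref{thm:capacity}(1) then gives $\lambda_s^k\le\lambda$ for large $k$. Under the additional assumptions, let $\lambda<\lambda'<\lambda_a$. Then $\alpha(T(\lambda',r))=0$ for all $r$, and Theorem~\ref{thm:capacity}(2) gives $\lambda_w^k\ge\lambda$ for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unim}]
Apply Lemma~\ref{lem:unim} with $a=0$. Almost surely, for all rational $\lambda$ and all $r$, the condition $o\in T(\lambda,r)$ implies $\alpha(T(\lambda,r))>0$. If $\lambda>\lambda_s$, this condition holds for large $r$. So $\lambda_a\le\lambda_s$, and Theorem~\ref{thm:limit} gives $\lambda_s^k\to\lambda_s$.

Now let $\mu$ be symmetric. If $\lambda_w<\lambda_s$, we apply Theorem~\ref{thm:weak}. If $\lambda_w=\lambda_s$, we use $\lambda_w\le\lambda_w^k\le\lambda_s^k$.
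\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unif}]
Choose $\lambda'<\lambda$ and $r$ such that $\lambda'\rho(B(o,r))>1$ in $\Z^d$, and let $j$ be the number of edges of this ball. Let $T$ be the set $T(\lambda',r)$ of the graph $\mathcal C_\infty$. By Harris' inequality,
\[
\Prob_p(o\in T\mid o\in\mathcal C_\infty)\ge p^j\ge p_c^{\,j}.
\]
By ergodicity, $\alpha(T)$ is almost surely constant, and Lemma~\ref{lem:unim} shows that it is at least $p_c^{\,j}/\Delta^2$. Neither this bound nor the constant of Theorem~\ref{thm:capacity}(1) depends on $p$.
\end{proof}

The following example shows that $\lambda_a$ can exceed $\lambda_s$. It also shows that the convergence in Theorem~\ref{thm:weak} can fail if $\lambda_w=\lambda_s$.

\begin{exmp}\label{ex:loops}
On $\Z$, let $\mu(x,x\pm1)=1/2$, and add a loop of weight $1$ at each point of a nonempty set $A$ with $|A\cap[-n,n]|=o(n)$. A single loop at $0$ produces the eigenfunction $(\sqrt2-1)^{|x|}$, with eigenvalue $\sqrt2$. Hence $\lambda_w=\lambda_s\le1/\sqrt2$. For $\lambda<1$, the set $T(\lambda,r)$ lies within distance $r$ of $A$, so $\alpha(T(\lambda,r))=0$. For $\lambda>1$ and large $r$, it is all of $\Z$. Thus both $\lambda_w^k$ and $\lambda_s^k$ converge to $\lambda_a=1$.
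\end{exmp}

\begin{rem}
Theorem~\ref{thm:weak} also has content for the ordinary contact process. On an $n$-regular graph take $\mu=1/n$ on the edges. Then $K=\lambda_w=1$, and $1/\lambda_s$ is the spectral radius of the simple random walk. Suppose that this radius is at most $1-15/\sqrt n$. Then \eqref{eq:kcond} holds with $k=1$ in a neighborhood of $\lambda=1+15/(2\sqrt n)$. So the contact process has two distinct phase transitions on every such graph, transitive or not. For earlier sufficient conditions in terms of nonamenability, see \cite{Sch}.
\end{rem}

\begin{rem}
The survival statements extend to the restrained BRWs of \cite{BPZ}, in which a particle at $x$ breeds onto $y$ at rate $\mu(x,y)c(\eta(y)/N)$ for a nonincreasing function $c$. If $c(0+)>\lambda$ and $N$ is large, this process dominates the $k$-type contact process with parameter $\lambda$. This is the coupling used in the proof of \cite[Theorem 1.3]{BZ}.
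\end{rem}

\begin{thebibliography}{99}

\bibitem{AL} Aldous, D. and Lyons, R. (2007). Processes on unimodular random networks. \emph{Electron. J. Probab.} \textbf{12} 1454--1508.

\bibitem{AS} Athreya, S. R. and Swart, J. M. (2005). Branching-coalescing particle systems. \emph{Probab. Theory Related Fields} \textbf{131} 376--414.

\bibitem{BPZ} Bertacchi, D., Posta, G. and Zucca, F. (2007). Ecological equilibrium for restrained branching random walks. \emph{Ann. Appl. Probab.} \textbf{17} 1117--1137.

\bibitem{BZ2} Bertacchi, D. and Zucca, F. (2009). Characterization of critical values of branching random walks on weighted graphs through infinite-type branching processes. \emph{J. Stat. Phys.} \textbf{134} 53--65.

\bibitem{BZ3} Bertacchi, D. and Zucca, F. (2009). Approximating critical parameters of branching random walks. \emph{J. Appl. Probab.} \textbf{46} 463--478.

\bibitem{BZ} Bertacchi, D. and Zucca, F. (2015). Branching random walks and multi-type contact-processes on the percolation cluster of $\Z^d$. \emph{Ann. Appl. Probab.} \textbf{25} 1993--2012.

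\bibitem{BNNS} Bhamidi, S., Nam, D., Nguyen, O. and Sly, A. (2021). Survival and extinction of epidemics on random graphs with general degree. \emph{Ann. Probab.} \textbf{49} 244--286.

\bibitem{CGGK} Cox, J. T., Gandolfi, A., Griffin, P. S. and Kesten, H. (1993). Greedy lattice animals I: Upper bounds. \emph{Ann. Appl. Probab.} \textbf{3} 1151--1169.

\bibitem{Gr} Griffeath, D. (1983). The binary contact path process. \emph{Ann. Probab.} \textbf{11} 692--705.

\bibitem{Li} Liggett, T. M. (1992). The survival of one-dimensional contact processes in random environments. \emph{Ann. Probab.} \textbf{20} 696--723.

\bibitem{Lbook} Liggett, T. M. (1999). \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer, Berlin.

\bibitem{MS} M\'enard, L. and Singh, A. (2016). Percolation by cumulative merging and phase transition for the contact process on random graphs. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{49} 1189--1238.

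\bibitem{Mu} M\"uller, S. (2015). Interacting growth processes and invariant percolation. \emph{Ann. Appl. Probab.} \textbf{25} 268--286.

\bibitem{Pu} Puha, A. L. (1999). A reversible nearest particle system on the homogeneous tree. \emph{J. Theoret. Probab.} \textbf{12} 217--254.

\bibitem{Sch} Schonmann, R. H. (2001). Multiplicity of phase transitions and mean-field criticality on highly non-amenable graphs. \emph{Comm. Math. Phys.} \textbf{219} 271--322.

\bibitem{Z} Zucca, F. (2011). Survival, extinction and approximation of discrete-time branching random walks. \emph{J. Stat. Phys.} \textbf{142} 726--753.

\end{thebibliography}
\end{document}
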